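\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Compactness for forced strings and membranes]{Compactness of bounded solutions for the forced wave equation with monotone damping in one and two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A problem of Haraux, dating from 1978, asks whether a bounded solution of the wave equation with monotone damping and periodic forcing has a precompact trajectory in the energy space. For a string we prove that it does, for every continuous nondecreasing damping, possibly localized, and also for almost periodic forcing: the solution converges strongly to an almost periodic one. This covers the damping $u_t^+$, which Haraux singled out. For a membrane the statement is false. Given any nonzero monotone Lipschitz damping that vanishes near the origin, we construct a $C^{1,1}$ planar domain, a periodic force and a bounded trajectory that is not precompact. Both proofs treat the damping as a doubly stochastic exchange between characteristics.
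\end{abstract}

\maketitle

\noindent\textbf{Keywords:} damped wave equation, periodic forcing, precompact trajectory, doubly stochastic matrix.

\section{Introduction}

We consider the Dirichlet problem
\begin{equation}\label{eq}
u_{tt}-\Delta u+k(x)g(u_t)=f(t,x)\quad\text{in }\R^+\times\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
in a bounded domain $\Omega\subset\R^N$, under the assumptions
\begin{equation}\label{hyp}
0\le k\in L^\infty(\Omega),\qquad g\in C(\R)\text{ nondecreasing},\qquad g(0)=0.
\end{equation}
The force $f:\R\to L^2(\Omega)$ is continuous and periodic, or almost periodic in the sense of Bohr. We set $E=H^1_0(\Omega)\times L^2(\Omega)$ and $\|u(t)\|_E^2=\int_\Omega(|\nabla u|^2+u_t^2)\,dx$. The \emph{trajectory} of $u$ is the set $\{(u,u_t)(t):t\ge0\}\subset E$, and $u$ is \emph{bounded} if this set is.

The equation has no smoothing effect, so it is not clear that a bounded trajectory is precompact. This question, for $k\equiv1$, $g$ Lipschitz and $f$ periodic, is Problem 1.2 in Haraux's list \cite{H15}, where it is dated 1978.\footnote{The statement there reads ``nonincreasing''. The context and the examples $v^+$, $cv^3$ show that ``nondecreasing'' is meant.} The answer is known to be positive in two extreme cases: $g=0$, and $g^{-1}$ uniformly continuous (\cite{H83}, following Amerio and Prouse \cite{AP}). Haraux points out that already $N=1$, $g(v)=v^+$ appears non-trivial, and raises the same question for almost periodic $f$. For a general continuous $g$, the paper \cite{H83} gives convergence in the weak topology, provided an almost periodic solution exists. For \emph{linear} damping, see \cite{PS} on asymptotic periodicity of the string and \cite{LR} on existence of periodic solutions. We know of no published answer to Haraux's question.

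Our starting point is an idea of Amadori, Aqel and Dal Santo \cite{AAD}. They study the unforced string with $g'>0$, and observe that the damping acts on two crossing waves through a doubly stochastic matrix
\begin{equation}\label{matrix}
\begin{pmatrix}1-c&c\\ c&1-c\end{pmatrix}.
\end{equation}
The long time behaviour is then read from products of such matrices. We apply this point of view to the difference of two forced solutions, for which $c$ may vanish on large sets and no decay is available.

On a string any two characteristics meet. The doubly stochastic structure then excludes concentration, and it forces any persistent oscillation to produce a large family of undamped waves, which turns out to be impossible. In the plane we can decide which rays exchange energy, and in what order. A well ordered product of matrices \eqref{matrix} can act almost like a permutation. We use this to pass the energy along infinitely many beams of increasing frequency, with small total loss.

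\begin{theorem}\label{thm1}
Let $\Omega=(0,1)$, assume \eqref{hyp}, and let $f$ be almost periodic. For every bounded solution $u$ of \eqref{eq} there is an almost periodic solution $u_\infty$ such that
\[
\|(u-u_\infty)(t)\|_E\to0\qquad(t\to+\infty).
\]
In particular the trajectory of $u$ is precompact. If $f$ is $T$-periodic, then $u_\infty$ is the sum of a $T$-periodic solution and a solution of the free wave equation.
\end{theorem}

\begin{theorem}\label{thm2}
Let $k\equiv1$, and let $g\not\equiv0$ be nondecreasing, Lipschitz, and zero in a neighbourhood of the origin. There exist a bounded $C^{1,1}$ domain $\Omega\subset\R^2$ and a $1$-periodic $f\in C(\R;L^2(\Omega))$ such that all solutions of \eqref{eq} are bounded, one of them is $1$-periodic, and another has a trajectory that is not precompact.
\end{theorem}

\begin{remark}
{\bf (i)} Haraux's problem therefore has a positive answer for $N=1$ and a negative one already for $N=2$. Theorem \ref{thm1} needs no growth condition, no strict monotonicity and no relation between the period and the length of the string.

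{\bf (ii)} The domain in Theorem \ref{thm2} depends on $g$. We do not decide the planar problem for $C^\infty$ domains, nor for $g(v)=v^+$.

{\bf (iii)} Several ingredients come from elsewhere. Convex functionals of the Riemann invariants appear in \cite{H09}. The product structure of Young measures in one dimension is classical \cite{MPT}, and compensated compactness was used for unforced strings in \cite{Fe}. Step 3 in the proof of Theorem \ref{thm1} adapts the argument of Brezis \cite{Br} and Moreau \cite{Mo} for sets of equilibria with nonempty interior. Theorem \ref{thm2} is inspired by the abstract examples of weak without strong convergence in \cite{Ba,Hu}; see also \cite{HO} for symmetric exchange dynamics that fail to converge. Our ordering of the exchanges is that of a cross-flow heat exchanger, and the beams are those of geometric optics \cite{JMR}.
\end{remark}

Section \ref{s2} collects basic facts and provides a reference solution. Theorem \ref{thm1} is proved in Section \ref{s3}. In Section \ref{s4} we build the planar domain, the force and the approximate solutions. Their long time behaviour, and with it Theorem \ref{thm2}, is the subject of Section \ref{s5}.

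\section{Preliminaries}\label{s2}

We write $\Box=\partial_t^2-\Delta$. If $N=1$, or if $g$ is Lipschitz, the operator $(u,v)\mapsto(-v,-\Delta u+kg(v))$ is maximal monotone in $E$. By \cite[Chapter III]{Br}, for all data in $E$ there is a unique weak solution, a limit of strong solutions in $C([0,T];E)$ for every $T$. Solutions $u,\tilde u$ with forces $f,\tilde f$ satisfy
\begin{equation}\label{contr}
\|(u-\tilde u)(t)\|_E\le\|(u-\tilde u)(0)\|_E+\int_0^t\|f-\tilde f\|_{L^2}\,ds.
\end{equation}
The energy identity bounds $\int_t^{t+1}\!\int kg(u_t)u_t$ in terms of the energy and the force. Moreover
\[
k|g(s)|\le\|k\|_\infty\max_{|r|\le M}|g(r)|+kg(s)s/M\qquad(M>0).
\]
Hence the damping terms of the approximating solutions are equi-integrable, and \eqref{eq} holds in distributions with $kg(u_t)\in L^1_{loc}([0,\infty);L^1)$. Likewise, if $u$ and $f$ are bounded, then
\begin{equation}\label{ui}
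\{kg(u_t)(\tau+\cdot\,,\cdot)\}_{\tau\ge0}\ \text{ is equi-integrable on }(0,R)\times\Omega\text{ for each }R.
\end{equation}

The next lemma is only a tool. For periodic $f$ it is the Browder--Petryshyn theorem \cite{BP}. The proof uses Edelstein's asymptotic centre \cite{Ed}; compare \cite{CNP} for isometric cocycles.

\begin{lemma}\label{ref}
Let $f$ be almost periodic. If \eqref{eq} has a bounded solution, then it has an almost periodic solution $\omega$, which is $T$-periodic if $f$ is.
\end{lemma}

\begin{proof}
Write $\theta^t=\theta(t+\cdot)$, and let $\mathcal H$ be the uniform closure of $\{f^t\}$. It is compact, and every forward or backward orbit is dense in it. Let $S_\theta(t)$ be the solution operator with force $\theta$, and $U(t)\in E$ the bounded solution. Define
\[
\Phi(\theta,X)=\lim_{\eps\to0}\,\sup\big\{\|X-U(t)\|^2:\ t\ge1/\eps,\ \|f^t-\theta\|_\infty<\eps\big\}.
\]
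This function is upper semicontinuous in $\theta$ and continuous in $X$. By the parallelogram law $\Phi(\theta,\cdot)$ has a unique minimizer $c(\theta)$, and with $r(\theta)$ the minimum,
\begin{equation}\label{conv}
\Phi(\theta,X)\ge r(\theta)+\tfrac12\|X-c(\theta)\|^2.
\end{equation}
By \eqref{contr}, $\Phi(\theta^s,S_\theta(s)X)\le\Phi(\theta,X)$ for $s\ge0$, so $r(\theta^s)\le r(\theta)$. The upper semicontinuous function $r$ attains its maximum at some $\theta_*$. It is then maximal on the dense backward orbit of $\theta_*$, hence constant. It follows that $S_\theta(s)c(\theta)=c(\theta^s)$. If $\theta_i\to\theta$, then \eqref{conv} gives
\[
\limsup\tfrac12\|c(\theta)-c(\theta_i)\|^2\le\limsup\Phi(\theta_i,c(\theta))-r\le0.
\]
So $c$ is continuous on $\mathcal H$, and we take $(\omega,\omega_t)(t)=c(f^t)$.
\end{proof}

\section{Long time behaviour of the string}\label{s3}

\subsection{The exchange system}
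Let $u$ be as in Theorem \ref{thm1} and $\omega$ as in Lemma \ref{ref}. The difference $v=u-\omega$ solves
\[
\Box v+h(t,x,v_t)=0,\qquad h(t,x,r)=k(x)\big[g(\omega_t(t,x)+r)-g(\omega_t(t,x))\big].
\]
We label the broken characteristics by the circle $\T=\R/2\mathbb Z$, and define $P(t,\cdot)\in L^2(\T)$ by
\[
P(t,t\pm x)=\tfrac12(v_x\pm v_t)(t,x),\qquad 0<x<1.
\]
Then $\|v\|_E^2=2\|P\|_{L^2}^2$ and $\int_\T P=0$. Extending $v$ to an odd $2$-periodic function of $x$, we find
\begin{equation}\label{P}
v_t=P(t,t+x)-P(t,t-x),\qquad(\partial_tP)(t,t\pm x)=\mp\tfrac12h(t,x,v_t).
\end{equation}
Thus the two values that meet at $(t,x)$ evolve by $b\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$, with $b=h/(2v_t)\ge0$. This is the generator of the matrices \eqref{matrix}. The undamped profiles form the set
\[
\cK=\big\{Q\in L^2(\T):\ h(t,x,Q(t+x)-Q(t-x))=0\text{ for a.e. }t>0,\ x\in(0,1)\big\},
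\]
which contains $0$.

\begin{lemma}\label{ent}
For $Q\in\cK$ and $M\ge0$, the function $t\mapsto\int_\T((|P-Q|-M)^+)^2$ is nonincreasing. Moreover $\int_0^\infty\!\int_0^1h(t,x,v_t)v_t<\infty$.
\end{lemma}

\begin{proof}
Put $D^\pm=(P-Q)(t,t\pm x)$. Since $h$ is nondecreasing in $r$ and $Q\in\cK$, the quantity $h(t,x,v_t)$ is zero or has the sign of $D^+-D^-$. By \eqref{P}, $P\in W^{1,1}_{loc}([0,\infty);L^1)$. For a convex $\Psi\in C^1$ with bounded derivative we get
\[
\frac d{dt}\int_\T\Psi(P-Q)=-\frac12\int_0^1h(t,x,v_t)\big[\Psi'(D^+)-\Psi'(D^-)\big]dx\le0.
\]
Take for $\Psi'$ the truncations of the derivative of $((|p|-M)^+)^2$, and use monotone convergence. The case $Q=0$, $M=0$ gives the last claim.
\end{proof}

The same computation shows that distributional solutions with $(u,u_t)$ continuous in $E$ and $kg(u_t)\in L^1_{loc}([0,\infty);L^1)$ are unique, so they coincide with the weak ones.

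\subsection{Proof of Theorem \ref{thm1}}
By almost periodicity there are even integers $t_n\to\infty$ such that $\omega_t(t_n+\cdot)\to\omega_t$ in $L^2$, uniformly in time. Set $P_n=P(t_n,\cdot)$.

\smallskip
{\bf Step 1: the damping vanishes in the limit.} Fix $R>0$, and let $h_n$ be the function $h(t,x,v_t)$ shifted in time by $t_n$ and restricted to $(0,R)\times(0,1)$. Where $|u_t|,|\omega_t|\le M$, uniform continuity of $g$ gives $|h|\le\eps+C_{\eps,M}\,hv_t$. The remaining set has measure $O(M^{-2})$. By Lemma \ref{ent} and \eqref{ui}, $h_n\to0$ in $L^1$.

Then \eqref{P} gives $P(t_n+t,\cdot)-P_n\to0$ in $L^1(\T)$, uniformly for $t\in[0,R]$. All velocities are bounded in $L^2$, and $g$ is uniformly continuous on bounded sets. Therefore
\begin{equation}\label{meas}
h\big(t,x,P_n(t+x)-P_n(t-x)\big)\to0\quad\text{in measure on }(0,R)\times(0,1).
\end{equation}

{\bf Step 2: oscillations produce undamped profiles.} We use the fundamental theorem on Young measures \cite[Section 3]{Mu}. Along a subsequence there are probability measures $\nu_\xi$ such that $\phi(\xi,P_n(\xi))\rightharpoonup\int\phi(\xi,p)\,d\nu_\xi(p)$ in $L^1$, for every Carath\'eodory function $\phi$ for which this sequence is equi-integrable. Let
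\[
\bar P=\int p\,d\nu_\xi,\qquad d=\int(p-\bar P)^+d\nu_\xi=\int(p-\bar P)^-d\nu_\xi.
\]
Then $P_n\rightharpoonup\bar P$ and $|P_n-\bar P|\rightharpoonup2d$ in $L^2(\T)$. The interval $[\bar P-d,\bar P+d]$ lies in the closed convex hull of $\operatorname{supp}\nu_\xi$.

Testing with products of functions of $\xi$ and of $\xi'$ shows that the pair $(P_n(\xi),P_n(\xi'))$ generates $\nu_\xi\otimes\nu_{\xi'}$. We apply the theorem to $\min\{1,|h|\}$ in the coordinates $\xi=t+x$, $\xi'=t-x$. By \eqref{meas}, for a.e.\ $(t,x)$,
\[
h(t,x,p-q)=0\qquad\text{for all }p\in\operatorname{supp}\nu_{t+x},\ q\in\operatorname{supp}\nu_{t-x}.
\]
The zero set of $h(t,x,\cdot)$ is a closed interval, so the same holds on the closed convex hulls. Hence
\begin{equation}\label{box}
\bar P+\vartheta d\in\cK\qquad\text{for every measurable }\vartheta:\T\to[-1,1].
\end{equation}

{\bf Step 3: there is no oscillation.} By \eqref{box} and Lemma \ref{ent}, $\|P(t)-\bar P-\vartheta d\|_{L^2}$ is nonincreasing. For $s<t$, expand the squares and choose $\vartheta=\operatorname{sgn}(P(s)-P(t))$. This gives
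\[
2\int_\T d\,|P(s)-P(t)|\le\|P(s)-\bar P\|_{L^2}^2-\|P(t)-\bar P\|_{L^2}^2.
\]
The right side tends to $0$ as $s,t\to\infty$, because $\bar P\in\cK$. So $dP_n$ converges strongly in $L^1$, necessarily to $d\bar P$. Then $2\int d^2=\lim\int d\,|P_n-\bar P|=0$. Thus $d=0$ and $P_n\to\bar P$ in $L^1$.

\smallskip
{\bf Step 4: there is no concentration.} Lemma \ref{ent} with $Q=0$ yields
\[
\int_{|P_n|>2M}P_n^2\le4\int_\T((|P(0)|-M)^+)^2,
\]
which tends to $0$ as $M\to\infty$. Hence $P_n\to\bar P$ in $L^2$. Since $\|P(t)-\bar P\|_{L^2}$ is nonincreasing, it tends to $0$.

As $\int_\T\bar P=0$, the function $w(t,x)=\int_{t-x}^{t+x}\bar P$ is a $2$-periodic free wave satisfying the boundary conditions. Since $\bar P\in\cK$, the function $u_\infty=\omega+w$ solves \eqref{eq}. Finally $\|u-u_\infty\|_E^2=2\|P-\bar P\|_{L^2}^2\to0$. \qed

\section{Approximate solutions in a planar domain}\label{s4}

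From now on $g$ is as in Theorem \ref{thm2}. Replacing $u$ by a nonzero multiple, we may assume
\[
g=0\ \text{ on }[-1,1],\qquad g>0\ \text{ on }(1,\infty).
\]
All cut-off functions are smooth with values in $[0,1]$. Constants $C$ depend only on $g$. We choose first the exchange scheme, then the domain, and last the frequencies.

\subsection{The exchange scheme}
Let $\gamma=1/20$, let $\delta_1<1/20$ be small, and put $\delta_n=4^{1-n}\delta_1$. \emph{Stage $n$} will move the energy from beam $n$, whose rays carry a label $y\in(-1,1)$, to beam $n+1$, with label $z\in(-1,1)$. We fix $n$ and mostly omit it from the notation.

Choose an integer $K\ge2\delta^{-2}$, and set
\begin{gather*}
\eps=(2-10\delta)/K\le\delta^2,\qquad\tau_j=-1+5\delta+j\eps,\qquad c_j=\tau_{j-1}+\tau_j,\\
\mu=\min\{1,g(1+\delta)\},\qquad\eta_j=(\mu\delta^2\eps)^j,\qquad\kappa_n=\mu\delta\eps\eta_K.
\end{gather*}
Let $\Theta$ be smooth, with $0\le\Theta'\le1/\delta$, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ on $[-1+\delta,1-\delta]$. The amplitudes of the two beams after $j$ steps are
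\[
a_j(y)=\gamma\chi(y)\Theta(y-\tau_j),\qquad b_j(z)=\gamma\chi(z)\Theta(\tau_j-z),\qquad0\le j\le K.
\]
In $L^2(-1,1)$ we have
\begin{equation}\label{swap}
\|a_0-\gamma\|+\|b_0\|+\|a_K\|+\|b_K-\gamma\|\le C\delta^{1/2}.
\end{equation}
The function $d_j=a_{j-1}-a_j$ is supported in $[\tau_{j-1}-\delta,\tau_j+\delta]$, and
\begin{equation}\label{dj}
0\le d_j\le1,\quad|d_j'|\le1/\delta,\quad\int d_j=\gamma\eps,\quad b_j(z)-b_{j-1}(z)=d_j(c_j-z).
\end{equation}
So step $j$ is an exchange between the rays $y$ and $z$ with $y+z=c_j$. If $a_j\le a\le a_{j-1}$, $b_{j-1}\le b\le b_j$ and $\chi(y)=\chi(z)=1$, then the bound on $\Theta'$ gives
\begin{equation}\label{order}
\begin{aligned}
a(y)-b(z)&\le\delta/10&&\text{if }y+z\le c_j+\eps,\\
a(y)-b(z)&\ge-\delta/10&&\text{if }y+z\ge c_j-\eps.
\end{aligned}
\end{equation}

\subsection{The domain}
Choose odd integers $q_0<q_1<\cdots$ such that, for $n\ge1$,
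\begin{equation}\label{q}
q_n\ge100q_{n-1},\qquad q_{n-1}\ge\kappa_n^{-2},\qquad q_{n+2}\ge q_{n+1}/\kappa_n,
\end{equation}
and such that $(q_n^2+1)(q_{n+1}^2+1)$ is never a square. This is possible: $(q^2+1)((q+2)^2+1)=(q+1)^4+4$ is not a square, so one of any two consecutive odd candidates for $q_{n+1}$ works. With $\alpha_n=\arctan(1/q_n)$, the number $\cos(\alpha_n-\alpha_{n+1})$ is then irrational.

Pick $X_n$ with $q_nX_n$ an even integer and $|X_n-1-1/(2q_{n-1})|\le1/q_n$. Pick $e_n\in[q_n^{-2},2q_n^{-2}]$ so that $\ell_n=X_n/\sin\alpha_n-e_n$ is rational. In a plane with coordinates $(x_1,\tilde x_2)$, set
\[
s=x_1\sin\alpha_n+\tilde x_2\cos\alpha_n,\qquad y=10(q_nx_1-\tilde x_2),\qquad R_n=\{|s|<\ell_n,\ |y|<1\}.
\]
The area element is $w_n\,ds\,dy$, with $w_n=\frac1{10}\sin\alpha_n$. The numbers $m_n=2\ell_nw_n$ satisfy $|m_n-\frac15|\le1/q_{n-1}$.

Let $Z=\operatorname{dist}(\cdot,2\mathbb Z)$. \emph{Beam $n$} is the image of $R_n$ under the folding map $(x_1,\tilde x_2)\mapsto(x_1,Z(\tilde x_2))$. It is a thin zigzag, symmetric in $x_1$, on which
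\begin{equation}\label{beam}
|x_2-Z(q_nx_1)|<\tfrac1{10},\qquad|x_1|<1+0.6/q_{n-1}.
\end{equation}
Each of its points has at most two preimages in $R_n$, and only one if $\frac1{10}<x_2<\frac9{10}$.

We place a small mirror at each end of the beam. Let $\zeta\in C_c^\infty(-\frac14,\frac14)$ equal $1$ on $[-\frac15,\frac15]$, and put
\[
H_n(x_1)=\zeta\big(q_n(x_1-X_n)\big)\Big(\frac{e_n}{\cos\alpha_n}+\frac{x_1-X_n}{q_n}\Big),\qquad H(x_1)=\sum_{n\ge1}H_n(|x_1|).
\]
We have $0\le H_n\le3q_n^{-2}$ and $|H_n''|\le C$. The supports lie in the disjoint intervals $0.4<q_{n-1}(x_1-1)<0.6$, so $H\in C^{1,1}$. Let $\Omega\subset(-3,3)\times(0,1)$ be a $C^{1,1}$ domain that agrees with $\{H(x_1)<x_2<1\}$ for $|x_1|\le2$.

\begin{lemma}\label{geo}
Beam $n$ lies in $\overline\Omega$, and the short sides of $R_n$ are folded into $\partial\Omega$.
\end{lemma}

\begin{proof}
By symmetry let $x_1>0$. By \eqref{beam} the beam does not reach the support of $H_m$ for $m<n$. For $m>n$ that support lies in $1<x_1<1+0.6/q_n$. There $Z(q_nx_1)>0.4$, since $q_n$ is odd, so the beam stays above the height $0.3$.

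Over the support of $H_n$ we have $|\tilde x_2-q_nX_n|<\frac12$, and the condition $s<\ell_n$ reads
\[
q_nX_n-\tilde x_2>e_n/\cos\alpha_n+(x_1-X_n)/q_n.
\]
The right side is positive and at least $H_n(x_1)$, so the left side is the folded height $x_2$, and $x_2>H_n(x_1)$. On the side $s=\ell_n$ the inequality becomes an equality, and $\zeta=1$ there because $|x_1-X_n|\le e_n+w_n<1/(5q_n)$.
\end{proof}

Beam $n$ crosses the last leg of beam $n+1$ in the parallelogram $S_n=\{|y|<1,\ |z|<1\}$, where
\[
y=10\big(q_n(x_1-1)+x_2-1\big),\qquad z=10\big(q_{n+1}(x_1-X_{n+1})+x_2\big).
\]
These are the labels of the preimages $\tilde x_2=q_n+1-x_2$ in $R_n$ and $\tilde x_2=q_{n+1}X_{n+1}-x_2$ in $R_{n+1}$. We use them to identify functions on $S_n$ with functions on $R_n$ or $R_{n+1}$. On $S_n$ one has $|x_2-\frac12|<\frac18$ and $0.4<q_n(x_1-1)<0.6$. Hence, by \eqref{beam},
\begin{equation}\label{shadow}
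\text{beam $m$ does not meet $S_n$ if $m\ge n+2$.}
\end{equation}
On $S_n$ the area element is $J\,dy\,dz$, with $J=1/(100(q_{n+1}-q_n))$. So $|ds|=(J/w_n)|dz|$ along the rays of beam $n$, and $|ds|=(J/w_{n+1})|dy|$ along those of beam $n+1$. Note that $J/w_n\le1$ and $\frac1{10}\le J/w_{n+1}\le1$.

\subsection{Waves along the beams}
For a function $v$ on $R_n$, extended by zero, define on $\Omega$
\[
\cF_nv(x)=\sum_{i\in\mathbb Z}\big[v(x_1,2i-x_2)-v(x_1,2i+x_2)\big].
\]
Let $\sigma$ be the $1$-periodic function equal to $1$ on $(0,\frac12)$ and to $-1$ on $(\frac12,1)$, and let $\Sigma$ be a periodic primitive. Let $\lambda_n$ be a large integer with $\lambda_n\ell_n\in\mathbb N$, and write $\sigma_n^\pm=\pm\sigma(\lambda_n(t\mp s))$.

Consider smooth amplitudes $p^\pm(t,s,y)$ that vanish near $|y|=1$ and coincide at $s=\pm\ell_n$. Define
\[
\cW_n[p^+,p^-]=\lambda_n^{-1}\cF_n\big(p^+\Sigma(\lambda_n(t-s))-p^-\Sigma(\lambda_n(t+s))\big),\qquad\cW_n[p]=\cW_n[p,p].
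\]
The argument of $\cF_n$ vanishes on $\partial R_n$, so $\cW_n\in H^1_0(\Omega)$ by Lemma \ref{geo}. Its extension by zero adds to the d'Alembertian only a term carried by the short sides, and these are folded into $\partial\Omega$. Therefore, in $L^2(\Omega)$ and locally uniformly in time,
\begin{equation}\label{wkb}
\begin{aligned}
\partial_t\cW_n&=\cF_n(p^+\sigma_n^++p^-\sigma_n^-)+O(1/\lambda_n),\\
\Box\cW_n&=2\cF_n\big(\sigma_n^+(\partial_t+\partial_s)p^++\sigma_n^-(\partial_t-\partial_s)p^-\big)+O(1/\lambda_n),\\
\|\cW_n\|_E&\le C\|p^+\|_{L^2(R_n)}+C\|p^-\|_{L^2(R_n)}+O(1/\lambda_n).
\end{aligned}
\end{equation}
The remainders depend on $n$ and $p^\pm$. If $p^\pm$ do not depend on $t$, then $\cW_n$ is $1$-periodic and the first formula has no remainder.

Only single square waves resonate with $\Box$ on $S_n$, as the next lemma shows. We write $o(1)$ for a quantity that tends to $0$ as $\lambda_n\to\infty$ and $\lambda_{n+1}/\lambda_n\to\infty$, uniformly in the other frequencies, with the scheme and the domain fixed.

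\begin{lemma}\label{nonres}
Let $\varphi\in C_c^\infty(S_n)$, and let $\Pi$ be a product of at least two of the four functions $\sigma_n^\pm,\sigma_{n+1}^\pm$, without repetition. The solution of $\Box V=\varphi\Pi$ with zero initial and boundary data satisfies $\|V\|_E=o(1)$, uniformly on any fixed time interval.
\end{lemma}

\begin{proof}
Replace $\sigma$ by a Fej\'er mean of high order, which is bounded by $1$ and has mean zero. The resulting error in $\varphi\Pi$ is small in $L^\infty_tL^2_x$, uniformly in the frequencies. It thus suffices to treat $\Pi=e^{2\pi i(\nu t+\xi\cdot x)}$, where
\[
\nu=\lambda_n(k_1+k_2)+\lambda_{n+1}(k_3+k_4),\qquad\xi=\lambda_n(k_2-k_1)\theta+\lambda_{n+1}(k_4-k_3)\theta'.
\]
Here at least two of the integers $k_i$ are nonzero, and $\theta,\theta'$ are unit vectors with $\theta\cdot\theta'=\cos(\alpha_n-\alpha_{n+1})$.

We claim that $\big||\nu|-|\xi|\big|\to\infty$. If $k_3k_4\ne0$, this follows from $|k_3+k_4|\ne|k_3-k_4|$. If $k_3=k_4=0$, it follows from $|k_1+k_2|\ne|k_1-k_2|$. Otherwise $(k_1,k_2)\ne(0,0)$ and
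\[
\big||\nu|-|\xi|\big|=\lambda_n\big(|k_1+k_2\pm(k_2-k_1)\,\theta\cdot\theta'|+o(1)\big),
\]
and the claim holds because $\theta\cdot\theta'$ is irrational.

Now $\varphi\Pi/(4\pi^2(|\xi|^2-\nu^2))$ has energy $o(1)$, and solves the equation up to an error $o(1)$ in $L^2$. The linear energy inequality concludes the proof.
\end{proof}

\subsection{The periodic solution and the force}
Fix cut-offs $\zeta_1\in C_c^\infty(\frac13,\frac23)$, equal to $1$ on $[\frac38,\frac58]$, and $\zeta_2\in C_c^\infty(-2,2)$, equal to $1$ on $[-1,1]$. Let $\psi\in C_c^\infty(-1+\delta,1-\delta)$ equal $1$ on $[-1+2\delta,1-2\delta]$, with $|\psi'|\le2/\delta$. Define
\begin{align*}
A_n&=\tfrac14\,\chi(y)\,\zeta_1(q_n+1-\tilde x_2)&&\text{on }R_n,\\
B_n&=(\tfrac14-\delta)\,\psi(y)\psi(z)\sum_{j=1}^K\zeta_2\Big(\frac{y+z-c_j}{\eta_j}\Big)&&\text{on }S_n.
\end{align*}
The terms of the sum vanish outside the disjoint strips $\Gamma_j=S_n\cap\{|y+z-c_j|<2\eta_j\}$. Also $A_n=\frac14$ wherever $B_n\ne0$. Set
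\[
\omega_n=\cW_n[A_n]-\cW_{n+1}[B_n],\qquad\omega=\sum_n\omega_n,\qquad f=\Box\omega.
\]
The support of $A_n$ has area at most $C/q_n$, and $|\partial_sA_n|\le C$. The support of $B_n$ has area at most $C/q_{n+1}$, and $|\partial_sB_n|\le C/\eta_K$ on $R_{n+1}$. By \eqref{q} and \eqref{wkb},
\[
\|\omega_n\|_E+\|\Box\omega_n\|_{L^2}\le C\delta_n
\]
as soon as each frequency exceeds a threshold depending only on its index, which we assume. Translations are continuous in $L^2$. Hence $(\omega,\omega_t)$ and $f$ are continuous and $1$-periodic, with values in $E$ and $L^2$ respectively.

The $\omega_n$ are supported in the disjoint bands $0.2<q_n(x_1-1)<0.8$. Therefore
\begin{equation}\label{om}
|\omega_t|\le1\ \text{ everywhere},\qquad|\omega_t|\le\tfrac12\ \text{ outside }\textstyle\bigcup_n\{B_n\ne0\}.
\end{equation}
Thus $g(\omega_t)=0$, and $\omega$ solves \eqref{eq}. By \eqref{contr} all solutions are bounded.

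\section{Long time behaviour in the planar domain}\label{s5}

Using the amplitudes of stage $n$, put
\[
Y_{n,j}=\omega+\cW_n[a_j]+\cW_{n+1}[b_j],\qquad D_{n,j}=\frac{32m_n}{J\mu\eta_j}.
\]
We run the steps $(n,j)$, $1\le j\le K$, in lexicographic order from $t=0$, giving step $(n,j)$ the duration $D_{n,j}$. These times do not depend on the frequencies. Let $u$ be the solution of \eqref{eq} with the same initial data as $Y_{1,0}$. By \eqref{contr} and \eqref{wkb}, $\|u(t)\|_E\le C$ for large frequencies.

We first show that $u$ follows one step of the scheme, and then add up the errors.

\subsection{One exchange step}

\begin{proposition}\label{step}
If step $(n,j)$ occupies the time interval $[t',t'']$, then
\[
\|(u-Y_{n,j})(t'')\|_E^2\le\|(u-Y_{n,j-1})(t')\|_E^2+C\delta\eps+o(1).
\]
\end{proposition}

\begin{proof}
We prescribe a force $F\ge0$, solve the linear equation with $F$ in place of the damping, and compare the result with $u$ by monotonicity. Write $D=D_{n,j}$.

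\smallskip
{\bf Step 1: the comparison function.} Fix a cut-off $\rho\in C_c^\infty(-1,1)$ with $\int\rho=1$. On $S_n$ set
\[
\varphi=\mu\,d_j(y)\,\rho\Big(\frac{y+z-c_j}{\eta_j}\Big),\qquad F=\frac\varphi{16}(1+\sigma_n^+)(1+\sigma_n^-)(1-\sigma_{n+1}^+)(1-\sigma_{n+1}^-),
\]
and extend both by zero. Then $0\le F\le\varphi\le g(1+\delta)$, and $B_n=\frac14-\delta$ on the support of $\varphi$. Expanding the product,
\[
F=\tfrac1{16}\varphi\,(1+\sigma_n^++\sigma_n^--\sigma_{n+1}^+-\sigma_{n+1}^-)+F_1,
\]
where $F_1$ is a sum of terms covered by Lemma \ref{nonres}.

Let $\bar\varphi(y)$ and $\hat\varphi(z)$ be the averages of $\varphi$ over $s$ in $R_n$ and in $R_{n+1}$. The choice of $D$ gives
\[
\frac{\bar\varphi}{32}=\frac{d_j(y)}D,\qquad\frac{\hat\varphi}{32}=\frac{m_n}{m_{n+1}D}\int d_j(c_j-z+\eta_j\xi)\rho(\xi)\,d\xi.
\]
Let $a(t,y)$ go linearly in time from $a_{j-1}$ to $a_j$, and $b(t,z)$ from $b_{j-1}$ to $b_j$. By \eqref{dj} and \eqref{q},
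\[
a_t=-\bar\varphi/32,\qquad|b_t-\hat\varphi/32|\le(\eta_j/\delta+C/q_{n-1})/D\le C\delta\eps/D.
\]
Define
\[
G=\frac1{32}\int_{-\ell_n}^s(\varphi-\bar\varphi)\,ds'\ \text{ on }R_n,\qquad\hat G=\frac1{32}\int_{-\ell_{n+1}}^s(\varphi-\hat\varphi)\,ds'\ \text{ on }R_{n+1}.
\]
Both vanish on the short sides and are bounded by $\eta_j$. The amplitudes $p^\pm=a\mp G$ and $r^\pm=b\pm\hat G$ take values in $[-\frac\delta4,\frac1{16}]$ and satisfy
\[
(\partial_t\pm\partial_s)p^\pm=-\varphi/32,\qquad|(\partial_t\pm\partial_s)r^\pm-\varphi/32|\le C\delta\eps/D.
\]
Let $V_0\in H^1_0(\Omega)$ be the time-independent solution of $\Delta V_0=\varphi/16$. Then $\|V_0\|_E\le C\|\varphi\|_{L^2}\le Cq_{n+1}^{-1/2}\le C\delta\eps$. Let $V_1$ solve $\Box V_1=-F_1$ with zero data at $t'$. Put
\begin{align*}
V&=\omega+\cW_n[p^+,p^-]+\cW_{n+1}[r^+,r^-]+V_0+V_1,\\
W&=\omega_t+\cF_n(p^+\sigma_n^++p^-\sigma_n^-)+\cF_{n+1}(r^+\sigma_{n+1}^++r^-\sigma_{n+1}^-).
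\end{align*}
By \eqref{wkb} and Lemma \ref{nonres}, we have $\|V\|_E\le C+o(1)$ and
\begin{equation}\label{res}
\int_{t'}^{t''}\big(\|\Box V-f+F\|_{L^2}+\|V_t-W\|_{L^2}\big)dt\le C\delta\eps+o(1),
\end{equation}
\begin{equation}\label{ends}
\|(V-Y_{n,j-1})(t')\|_E+\|(V-Y_{n,j})(t'')\|_E\le C\delta\eps+o(1).
\end{equation}

{\bf Step 2: pointwise bounds.} Let $\mathcal N=\bigcup_{i>j}\Gamma_i\cup\bigcup_{m>n}S_m$ be the region reserved for later steps. We claim that
\begin{equation}\label{pt}
|W|\le\tfrac32\ \text{ in }\Omega,\qquad|W|\le1\ \text{ outside }\mathcal N,\qquad W\ge1-4\delta\ \text{ where }F>0.
\end{equation}
The difference $W-\omega_t$ has at most eight nonzero terms at each point, so $|W-\omega_t|\le\frac12$. By \eqref{om}, this proves the first bound, and the second one outside $\bigcup_m\{B_m\ne0\}$. Three cases remain.

\begin{itemize}
\item On $S_m$ with $m\le n-2$, we have $W=\omega_t$ by \eqref{shadow}.

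\item On $S_{n-1}$ beam $n+1$ is absent, so
\[
W=\sum_\pm\big[A_{n-1}\sigma_{n-1}^\pm+(p^\pm-B_{n-1})\sigma_n^\pm\big].
\]
Here $|p^\pm-B_{n-1}|\le\frac14$, because $0\le B_{n-1}\le\frac14-\delta_{n-1}$. Hence $|W|\le1$.

\item Where $B_n\ne0$,
\begin{equation}\label{site}
W=\sum_\pm\big[(\tfrac14+p^\pm)\sigma_n^\pm+(r^\pm-B_n)\sigma_{n+1}^\pm\big].
\end{equation}
Outside $\mathcal N$ the point lies in some $\Gamma_i$ with $i\le j$, so \eqref{order} gives $p^\pm-r^\pm\le\delta$. If $r^\pm\le B_n$, then $\frac14+p^\pm+|r^\pm-B_n|\le\frac12$. Otherwise this quantity is at most $\frac14+\frac18$. Hence $|W|\le1$.
\end{itemize}

Where $F>0$ we have $\sigma_n^\pm=1$, $\sigma_{n+1}^\pm=-1$ and $B_n=\frac14-\delta$, while $p^\pm-r^\pm\ge-\delta$ by \eqref{order}. Then \eqref{site} gives $W\ge1-4\delta$, and \eqref{pt} is proved.

\smallskip
{\bf Step 3: the energy estimate.} For every real number $v$,
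\begin{equation}\label{key}
(F-g(v))(v-W)\le5\delta F+C\,\mathbf 1_{\mathcal N}.
\end{equation}
Indeed, suppose first $F=0$. Outside $\mathcal N$ we have $g(W)=0$, and the left side is nonpositive by monotonicity. On $\mathcal N$ it is positive only for $v$ between $0$ and $W$, so it is bounded. Now suppose $F>0$. The point is then outside $\mathcal N$, and $1-4\delta\le W\le1$. The left side is nonpositive for $v\le W$, since $g(v)\le0$, and for $v\ge1+\delta$, since $g(v)\ge F$. In between it is at most $5\delta F$.

The energy identity for $u-V$ reads
\[
\frac12\frac d{dt}\|u-V\|_E^2=\int_\Omega(F-g(u_t))(u_t-V_t)-\int_\Omega(\Box V-f+F)(u_t-V_t).
\]
We replace $V_t$ by $W$ in the first integral, using $\|F-g(u_t)\|_{L^2}\le C$. By \eqref{res} and \eqref{key}, the increase of $\|u-V\|_E^2$ over the step is at most
\[
C\delta D\int_\Omega\varphi+CD|\mathcal N|+C\delta\eps+o(1).
\]
Now $D\int_\Omega\varphi=32m_n\gamma\eps$. Moreover, by the definition of $\eta_j$ and by \eqref{q},
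\[
D|\mathcal N|\le\frac{C\eta_{j+1}}{\mu\eta_j}+\frac{Cq_{n+1}}{\mu\eta_Kq_{n+2}}\le C\delta\eps.
\]
All the functions involved are bounded in energy, so \eqref{ends} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $T_n$ be the starting time of stage $n$. Since $K\eps\le2$, the errors in Proposition \ref{step} add up to $C\delta_n+o(1)$ over that stage. By \eqref{swap} and \eqref{wkb}, $\|Y_{n,K}-Y_{n+1,0}\|_E\le C\delta_n^{1/2}$ once each frequency exceeds a threshold depending only on its index.

We choose $\lambda_1,\lambda_2,\dots$ in this order, each large in terms of its index and of the previous one, so that the $o(1)$ term of stage $n$ is at most $\delta_n$. Summing over the stages, we obtain
\begin{equation}\label{track}
\|(u-Y_{n,0})(T_n)\|_E^2\le C\sum_m\delta_m^{1/2}\le C\delta_1^{1/2}\qquad\text{for all }n.
\end{equation}

Let $U_n\in E$ be the state at time $T_n$ of $Y_{n,0}-\omega=\cW_n[a_0]+\cW_{n+1}[b_0]$. Where $\frac1{10}<x_2<\frac9{10}$, the energy density of $\cW_n[a_0]$ on beam $n$ is $4a_0(y)^2+O(1/\lambda_n)$. This region contains at least half of each ray. By \eqref{swap}, for $\delta_1$ small and large frequencies, $\|U_n\|\ge c_0$ with an absolute constant $c_0>0$.

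On the other hand, a wave $\cW_n[p(y)]$ and its time derivative tend to $0$ in $L^2\times H^{-1}$ as $\lambda_n\to\infty$, uniformly in time, because $\sigma$ has mean zero. So we may also require, when choosing the frequencies, that $U_n\rightharpoonup0$ in $E$.

Fix $\delta_1$ so small that the right side of \eqref{track} is at most $(c_0/3)^2$. Suppose the trajectory of $u$ were precompact. Since $\omega$ is periodic, a subsequence of the states of $u-\omega$ at the times $T_n$ would converge strongly to some $U\in E$. Along it, $\limsup\|U_n-U\|\le c_0/3$. Weak convergence gives $\|U\|\le c_0/3$, hence $\limsup\|U_n\|\le2c_0/3$. This contradicts $\|U_n\|\ge c_0$. \qed

\end{document}
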